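\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem~\ref{Tmain}}
\newtheorem*{TB}{Theorem~\ref{Tker}}
\newtheorem*{TC}{Theorem~\ref{Tsmooth}}
\newtheorem*{TD}{Corollary~\ref{Cgr}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\rH}{\mathrm H}
\newcommand{\HO}{\mathrm{HO}}
\newcommand{\HR}{\mathrm{HR}^{\ast}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tor}{\mathrm{Tor}}
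\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Hyperoctahedral homology in arbitrary rank and characteristic]
{Hyperoctahedral homology and representation homology in arbitrary rank and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berest, Ramadoss and Wood proved that, over a field of characteristic $0$, hyperoctahedral homology agrees with one-dimensional involutive representation homology. We extend their comparison map to representations of every dimension and determine its exact connectivity for every flat involutive algebra over every commutative ring. At a prime $p$, the first homology group of its fibre is the first homology group of the Frobenius pullback of the cotangent complex of the derived representation scheme, shifted by $2p-3$. This gives a necessary and sufficient condition for the map to be an isomorphism. In odd characteristic, one non-constant infinitesimal deformation of a representation forces a kernel in infinitely many degrees. When the derived representation scheme is smooth, we compute hyperoctahedral homology in characteristic $p$ in all degrees, up to a natural filtration. For group algebras, the one-dimensional comparison map is an isomorphism exactly when $2$ is invertible or the group is $\F_2$-acyclic.
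\end{abstract}
\maketitle

\section{Introduction}

This paper continues the study, begun by Berest, Ramadoss and Wood in \cite{BRW}, of two homology theories of an {\it involutive algebra}, that is, a unital associative $k$-algebra $A$ with an anti-automorphism $\sigma$ whose square is the identity. The first is the {\it hyperoctahedral homology} $\HO_\bullet(A)$ of Fiedorowicz and Graves \cite{F,G21}. It is the functor homology of the bar construction $B(A):m\mapsto A^{\otimes m}$ on the augmented hyperoctahedral category $\Delta H_+$. The second is the {\it involutive representation homology} $\HR_\bullet(A,k^n)$, obtained by deriving the coordinate ring of the scheme of involution preserving homomorphisms $A\to M_n(k)$. The main theorem of \cite{BRW} says that a natural trace map
\begin{equation}\label{old}
\HO_\bullet(A)\longrightarrow \HR_\bullet(A,k)
\end{equation}
is an isomorphism when $k$ is a field of characteristic $0$.

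For algebras without involution, the corresponding theorem on symmetric homology was proved in \cite{BR23}. Berest and Ramadoss have recently shown \cite[Proposition 6.11]{BR26} that it holds for {\it all} flat $k$-algebras if and only if $k\supseteq\Q$. These results concern one-dimensional representations only. When $k\not\supseteq\Q$, they do not say for which algebras the two theories agree, in which degrees they agree, or what measures the difference. Our aim is to answer these questions in every dimension $n$.

Throughout, $k$ is a commutative ring and $A$ is a simplicial involutive $k$-algebra, flat over $k$ in each degree. We fix an involutive algebra $E$ that is free of finite rank over $k$. The main example is $E=M_n(k)$ with any involution. The functor $D\mapsto E\otimes D$ from commutative algebras to involutive algebras, with involution $\sigma\otimes\id$, has a left adjoint $(\,\mbox{--}\,)_E$. Choose a semi-free simplicial resolution $R\to A$ and put
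\begin{equation}\label{defs}
\HR_\bullet(A,E):=\pi_\bullet(R_E),\qquad
\HO_\bullet(A,E):=\Tor^{\Delta H_+}_\bullet\big(B(E)^\vee,B(A)\big),
\end{equation}
where $\vee$ denotes the $k$-linear dual. Thus $\HR_\bullet(A,M_n(k))=\HR_\bullet(A,k^n)$ and $\HO_\bullet(A,k)=\HO_\bullet(A)$. In Section~\ref{S2} we extend \eqref{old} to a homomorphism of graded commutative algebras
\begin{equation}\label{tr}
\Tr_\bullet:\ \HO_\bullet(A,E)\longrightarrow\HR_\bullet(A,E).
\end{equation}

The invariant that controls \eqref{tr} is defined as follows. Write $S:=R_E$, and let $C:=\pi_0S$ be the coordinate ring of the classical representation scheme. The cotangent complex of the derived representation scheme, restricted to the classical one, is the complex of free $C$-modules
\[
\LL:=\Omega^1_{S/k}\otimes_S C .
\]
For a prime $p$, let $\varphi_p:C\to C/p$ be the ring homomorphism $x\mapsto x^p$. Put
\begin{equation}\label{cp}
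\varphi_p^*\LL:=(C/p)\otimes_{\varphi_p,C}\LL,\qquad
c_p:=\inf\{i\ge 0:\ \rH_i(\varphi_p^*\LL)\neq0\},
\end{equation}
with $\inf\emptyset=\infty$. In particular, $c_p=\infty$ if $p$ is invertible in $k$. The number $c_p$ can be read off from the Hochschild cohomology of $A$ (see Proposition~\ref{Phoch}). Our main result is the following, where the subscript $(p)$ denotes localization at $p$.

\begin{TA}
Let $p$ be a prime, $c=c_p$ and $d=c+2p-3$.

$(a)$ The map $(\Tr_i)_{(p)}$ is an isomorphism for $i<d$. If $c<\infty$, there is an exact sequence with nonzero middle term
\begin{multline*}
\HO_{d+1}(A,E)_{(p)}\xrightarrow{\Tr}\HR_{d+1}(A,E)_{(p)}\to \rH_c(\varphi_p^*\LL)\\
\to\HO_d(A,E)_{(p)}\xrightarrow{\Tr}\HR_d(A,E)_{(p)}\to0 .
\end{multline*}

$(b)$ The map \eqref{tr} is an isomorphism of graded commutative algebras if and only if $\varphi_p^*\LL$ is acyclic for every prime $p$.
\end{TA}

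If $k\supseteq\Q$, the condition in $(b)$ is empty, and we obtain
\[
\HR_\bullet(A,k^n)\,\cong\,\Tor_\bullet^{\Delta H_+}\big(B(M_n(k))^\vee,B(A)\big)\qquad\text{for all } n\geq 1 .
\]
The main theorem of \cite{BRW} is the case where $n=1$ and $k$ is a field. Over a field of characteristic $p$, the two theories agree in degrees $\le 2p-4$ for every algebra. The next two theorems describe what happens in higher degrees.

\begin{TB}
Let $K$ be a field of odd characteristic $p$ over $k$, and let $\eps^2=0$. Suppose that there is an involutive homomorphism $\rho:\pi_0A\to E\otimes K[\eps]$ whose image is not contained in $E\otimes K$. Then the kernel of $\Tr_j$ contains an element of order $p$ for every $j=2i(p-1)-1$, $i\ge1$.
\end{TB}

Recall that the algebra $\bigoplus_m\rH_\bullet(\Sigma_m;\F_p)$ is freely generated by a class $x$ of degree $0$ and certain iterated Dyer--Lashof operations $Q^Ix$ of positive degree $|I|$. We write $\cI$ for the set of these sequences $I$, and $\ell(I)$ for the length of $I$ (see Section~\ref{Ssmooth}).

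\begin{TC}
Let $k$ be an $\F_p$-algebra. Suppose that $C$ is smooth over $k$ and $\HR_i(A,E)=0$ for $i>0$. Filter $\HO_\bullet(A,E)$ by the powers of its ideal of elements of positive degree. Then there is a natural isomorphism of graded algebras
\[
\mathrm{gr}\,\HO_\bullet(A,E)\,\cong\,\Lambda_C\Big(\bigoplus_{I\in\cI}(\Fr^{\ell(I)})^*\Omega^1_{C/k}\,[\,|I|\,]\Big).
\]
\end{TC}

Here $\Fr$ is the absolute Frobenius, and $\Lambda$ is the free graded commutative algebra (the symmetric algebra if $p=2$). The hypotheses hold for all finitely generated formally smooth involutive algebras over a field of odd characteristic (Example~\ref{Eqf}).

Our last result concerns group algebras with the involution $g\mapsto g^{-1}$. In \cite{BRW}, their hyperoctahedral homology is shown to be concentrated in degree $0$ over fields of characteristic $0$. It turns out that only the prime $2$ matters.

\begin{TD}
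Let $k$ be a commutative ring and $\Gamma$ a simplicial group. The map $\HO_\bullet(k[\Gamma])\to\HR_\bullet(k[\Gamma],k)$ is an isomorphism if and only if $2\in k^\times$ or $B\Gamma$ is $\F_2$-acyclic. In that case $\HO_\bullet(k[\Gamma])\cong k[\rH_1(B\Gamma;\Z/2)]$, concentrated in degree $0$.
\end{TD}

The three theorems also hold for symmetric homology (Remark~\ref{Rsym}), where they refine \cite[Proposition 6.11]{BR26}.

The plan of the paper is as follows. In Section~\ref{S2} we construct the map \eqref{tr}. In Section~\ref{S3} we compare simplicial resolutions by free $E_\infty$-algebras and by polynomial algebras; the key fact is Proposition~\ref{Pkey}. The three theorems are proved in Section~\ref{S4}. In Section~\ref{S5} we express $c_p$ through Hochschild cohomology and treat group algebras.

\subsection*{Relation to earlier work}
The description of symmetric homology as a free $E_\infty$-algebra on an associative algebra is due to Angelini-Knoll, Chan, Gerhardt, Merling and P\'eroux \cite{ACGMP}, and in its algebraic form to Berest and Ramadoss \cite{BR26}. Lemma~\ref{Lfree} is a version with involution and coefficients of the case of free algebras, whose combinatorics goes back to \cite{F,Au,G21}. Coefficient modules such as $B(E)^\vee$ were used in degree $0$, without involution, by Kassabov and Patotski \cite{KP}. A Tor formula for the representation homology of groups is given in \cite{BRY}.

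It is known that simplicial commutative rings and $E_\infty$-algebras agree $p$-locally in a uniform range governed by $2p-3$; see, for example, \cite[Proposition B.2]{Sz}. The point of Theorem~\ref{Tmain} is the exact range for each algebra, together with the obstruction group. Its proof uses the comparison of topological and algebraic Andr\'e--Quillen homology, which goes back to Schwede \cite{Sch} and Richter \cite{Ri} (see also \cite[\S25.3]{SAG}), and an argument of Dold and Puppe \cite{DP}. We prove the form of this comparison that we need.

\section{Hyperoctahedral homology with coefficients}\label{S2}

We write $\D(k)$ for the derived $\infty$-category of $k$. An $E_\infty$-algebra is a commutative algebra in $\D(k)$, and $\PP(W)=\bigoplus_m (W^{\otimes m})_{h\Sigma_m}$ is the free one on $W$. An object is {\it $m$-connective} if $\pi_i=0$ for $i<m$, and a map is $m$-connective if its fibre is.

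\subsection{The bar construction}
The category $\Delta H_+$ has objects $m\geq 0$, usually denoted $[m-1]$. A morphism $m\to r$ is an $r$-tuple of possibly empty words in the letters $x_i,x_i^s$ $(1\le i\le m)$, in which each index $i$ occurs exactly once. Composition is substitution, where $(\,\mbox{--}\,)^s$ reverses a word and exchanges $x_i$ with $x_i^s$. The automorphism group of $m$ is $H_m=(\Z/2)^m\rtimes\Sigma_m$. It acts freely on $\Delta H_+(m,r)$ for every $r$.

Concatenation of tuples makes $\Delta H_+$ symmetric monoidal. Evaluating words in an involutive algebra $A$, with $a^s=\sigma(a)$, defines the symmetric monoidal functor $B(A):m\mapsto A^{\otimes m}$. For $E=k$ the module $B(E)^\vee$ is constant, and \eqref{defs} is the usual hyperoctahedral homology by \cite[Theorem 6.4]{G21}.

Put $h^m:=k[\Delta H_+(m,\,\mbox{--}\,)]$. We give $\mathrm{Fun}(\Delta H_+,\D(k))$ the Day convolution product, for which the product of $h^l$ and $h^m$ is $h^{l+m}$. We use two standard properties (see \cite{Gl} and \cite[\S2.2.6, \S4.8.1]{HA}). First, its commutative algebras are the lax symmetric monoidal functors. Second, a symmetric monoidal functor $\Delta H_+^{\rm op}\to\D(k)$ extends along $m\mapsto h^m$ to a $\D(k)$-linear symmetric monoidal functor that preserves colimits. The extension of $B(E)^\vee$ is $B(E)^\vee\otimes^{\mathbf L}_{\Delta H_+}(\,\mbox{--}\,)$. Hence
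\[
\cH(A,E):=B(E)^\vee\otimes^{\mathbf L}_{\Delta H_+}B(A)
\]
is a connective $E_\infty$-algebra, functorially in the flat involutive algebra $A$. For simplicial $A$ we take the geometric realization of $[q]\mapsto\cH(A_q,E)$. In both cases $\pi_\bullet\cH(A,E)=\HO_\bullet(A,E)$.

\subsection{Free algebras}
For a free $k$-module $V$, let $\cF(V)$ be the free involutive algebra on $V$. It is the tensor algebra of $V\oplus\sigma V$, and $\cF(V)_E=\Sym(E^\vee\otimes V)$.

\begin{lemma}\label{Lfree}
There is an equivalence of $E_\infty$-algebras $\PP(E^\vee\otimes V)\simeq\cH(\cF(V),E)$. The induced isomorphism $\cF(V)_E\cong\pi_0\cH(\cF(V),E)$ is natural for all involutive homomorphisms between free algebras.
\end{lemma}

\begin{proof}
The inclusion $V\subset\cF(V)$ defines a map $h^1\otimes V\to B(\cF(V))$. It extends to a map from the free commutative algebra for Day convolution,
\begin{equation}\label{day}
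\bigoplus_{m\ge0}(h^m\otimes V^{\otimes m})_{h\Sigma_m}\longrightarrow B(\cF(V)).
\end{equation}
Choose a basis $X$ of $V$ and evaluate at $r$. Since $\Sigma_m$ acts freely on $\Delta H_+(m,r)$, the source is the free module on $\coprod_m\Delta H_+(m,r)\times_{\Sigma_m}X^m$. This is the set of $r$-tuples of words in $X\sqcup\sigma X$, which is a basis of $\cF(V)^{\otimes r}$. So \eqref{day} is an equivalence. A symmetric monoidal functor that preserves colimits preserves free commutative algebras, and ours sends $h^1\otimes V$ to $E^\vee\otimes V$. This proves the first claim.

Let $(e_i)$ be a basis of $E$. For an ordinary flat involutive algebra $A$, consider the natural map
\[
A\to E\otimes\pi_0\cH(A,E),\qquad a\mapsto\sum_i e_i\otimes[e_i^\vee\otimes a].
\]
The relations imposed in $B(E)^\vee\otimes_{\Delta H_+}B(A)$ by the morphisms $x_1x_2:2\to1$, $\,0\to1$ and $x_1^s:1\to1$ say that this map preserves the product, the unit and the involution. By adjunction we get a natural algebra map $A_E\to\pi_0\cH(A,E)$. For $A=\cF(V)$ it is the identity on the generators $E^\vee\otimes V$, so it is the isomorphism in the statement.
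\end{proof}

\subsection{The trace map}\label{Strace}
Let $R\to A$ be a semi-free resolution, with $R_q=\cF(V_q)$. By flatness, $R^{\otimes m}\to A^{\otimes m}$ is a weak equivalence for all $m$. Hence $\cH(A,E)\simeq|P_\bullet|$, where $P_q:=\cH(R_q,E)$. By Lemma~\ref{Lfree}, each $P_q$ is a free $E_\infty$-algebra on a free module, and $\pi_0P_\bullet=S_\bullet$ as simplicial commutative algebras. The truncation maps $P_q\to\pi_0P_q$ give a map of $E_\infty$-algebras
\begin{equation}\label{real}
|P_\bullet|\longrightarrow|S_\bullet| .
\end{equation}
We define \eqref{tr} to be the induced map on homotopy groups. On complexes, \eqref{real} is the map from the derived to the ordinary tensor product of $B(E)^\vee$ and $B(R)$. For $E=k$ this is the definition of \eqref{old} in \cite{BRW}.

\section{Free $E_\infty$-algebras and polynomial algebras}\label{S3}

\subsection{Preliminaries}
We write $L_{Y/X}$ for the cotangent complex of a map of $E_\infty$-rings, and $L^{\rm alg}$ for the usual cotangent complex of commutative rings. We use the following Hurewicz theorem.

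\begin{lemma}[{\cite[Theorem 7.4.3.1]{HA}}]\label{Lhur}
Let $f:X\to Y$ be a map of connective $E_\infty$-rings whose cofibre is $m$-connective. Then the canonical map $Y\otimes_X\cofib(f)\to L_{Y/X}$ is $2m$-connective. In particular, if $m\ge2$, then $L_{Y/X}\otimes_Y\pi_0Y$ is $m$-connective and its $\pi_m$ is $\pi_m\cofib(f)$.
\end{lemma}

We also need some classical facts on symmetric groups (see \cite[Part I, \S4]{CLM}):
\begin{itemize}
\item[(S1)] $\rH_i(\Sigma_w;\Z_{(p)})=0$ for $0<i<2p-3$ and all $w$.
\item[(S2)] $\rH_{2p-3}(\Sigma_w;\Z_{(p)})$ is $0$ for $w<p$ and $\Z/p$ for $w\ge p$. For $w\geq p$ the inclusion $\Sigma_w\subset\Sigma_{w+1}$ induces an isomorphism on this group.
\item[(S3)] $\rH_j(\Sigma_p;\Z_{(p)})=\Z/p$ for $j=2i(p-1)-1$, $i\geq1$.
\end{itemize}

\subsection{The cotangent complex of a polynomial algebra}
In this subsection, $C$ is any commutative $\Z_{(p)}$-algebra. For an augmented $E_\infty$-algebra $X$ over $C$, put
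\[
T(X):=L_{X/C}\otimes_XC .
\]
This functor is left adjoint to the formation of trivial square-zero extensions, so it preserves colimits. Put $N_t:=\pi_tT(C[x])$, where $C[x]$ is augmented by $x\mapsto 0$. This is a left $C$-module. For $\lambda\in C$, we denote by $\nu\mapsto\nu\cdot\lambda$ its endomorphism induced by $x\mapsto\lambda x$.

\begin{lemma}\label{Lbim}
$(a)$ $N_t$ is a $C$-bimodule. For an augmented polynomial $C$-algebra $X$ with augmentation ideal $\mathfrak a$, there is an isomorphism
\[
\pi_tT(X)\cong N_t\otimes_C\mathfrak a/\mathfrak a^2,
\]
natural for all homomorphisms of augmented algebras.

$(b)$ For $t\ge1$, we have $N_t=\bigoplus_{r\ge1}N_{t,r}$, where $pN_{t,r}=0$ and $\nu\cdot\lambda=\lambda^{p^r}\nu$ for $\nu\in N_{t,r}$.

$(c)$ $N_t=0$ for $0<t<2p-2$, and $N_{2p-2}\cong C/p$ with $\nu\cdot\lambda=\lambda^p\nu$.
\end{lemma}

\begin{proof}
$(a)$ For $u\in\mathfrak a$, let $[u]:N_t\to\pi_tT(X)$ be induced by $x\mapsto u$. We claim that $[u+v]=[u]+[v]$ and $[uv]=0$. By naturality, we may take $X=C[u,v]$. This is the coproduct of two copies of $C[x]$, so $\pi_tT(X)=N_t\oplus N_t$, with projections induced by setting $u$ or $v$ equal to $0$. Both identities hold after either projection, because $T(C)=0$ gives $[0]=0$. This proves the claim.

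Clearly $[\lambda u](\nu)=[u](\nu\cdot\lambda)$. It follows that $N_t$ is a bimodule and that $\nu\otimes u\mapsto[u](\nu)$ is a well-defined natural map $N_t\otimes_C\mathfrak a/\mathfrak a^2\to\pi_tT(X)$. After a translation of the variables, $X$ is a coproduct of copies of $C[x]$. Since $T$ preserves coproducts, the map is bijective.

$(b)$ Fix $m>t$. Let $U$ be the reduced free simplicial $C$-module on the sphere $\Delta^m/\partial\Delta^m$. The $m$-fold suspension of $C[x]$ in augmented $E_\infty$-algebras is its tensor with this pointed simplicial set, which is formed by taking coproducts degreewise and realizing. It is therefore $Y=|\Sym_C(U)|$, and $T(Y)\simeq T(C[x])[m]$.

The cofibre of $C\to Y$ is $\bigoplus_{w\ge1}\Sym^wU$. It vanishes in simplicial degrees below $m$, so it is $m$-connective. Apply Lemma~\ref{Lhur} to $C\to Y$ and change base along the augmentation $Y\to C$. Since $t+m<2m$, we obtain
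\[
N_t\cong\bigoplus_{w\geq1}\pi_{t+m}\Sym^wU .
\]
By naturality, $x\mapsto\lambda x$ acts on the $w$-th summand by $\lambda^w$. The summand $w=1$ vanishes because $t\geq 1$. For $0<i<w$, the composite
\[
\Sym^wU\to\Sym^iU\otimes\Sym^{w-i}U\to\Sym^wU
\]
of comultiplication and multiplication is multiplication by $\binom wi$. The middle term is $2m$-connective by the Eilenberg--Zilber theorem. So the $w$-th summand is killed by $\gcd_{0<i<w}\binom wi$. This number is $p$ if $w$ is a power of $p$, and is prime to $p$ otherwise. This proves $(b)$.

$(c)$ Consider the truncation $g:X\to C[x]$, where $X$ is the free $E_\infty$-algebra over $C$ on one generator $x$. We have $\pi_iX=\bigoplus_w\rH_i(\Sigma_w;C)$. By (S1), (S2) and the universal coefficient theorem, $\cofib(g)$ is $(2p-2)$-connective. Its lowest group $\pi_{2p-3}X$ is free of rank one over $(C/p)[x]$, on a generator in the summand $w=p$. The endomorphism $x\mapsto\lambda x$ of $X$ multiplies this generator by $\lambda^p$.

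By Lemma~\ref{Lhur}, the complex $L_{C[x]/X}\otimes_{C[x]}C$ is $(2p-2)$-connective, with lowest group $C/p$, on which $x\mapsto\lambda x$ acts by $\lambda^p$. This complex is the cofibre of $T(X)\to T(C[x])$. Here $T(X)=C$ is discrete and maps isomorphically to $\pi_0T(C[x])$. Hence the $t$-th homotopy group of the cofibre is $N_t$ for every $t\ge1$, and $(c)$ follows.
\end{proof}

\subsection{The comparison}
\begin{proposition}\label{Pkey}
Let $P_\bullet$ be a simplicial $E_\infty$-algebra over $k$ with $P_q\simeq\PP(W_q)$ for free $k$-modules $W_q$. Put $S_\bullet=\pi_0P_\bullet$, $\,C=\pi_0|S_\bullet|$ and $\LL=\Omega^1_{S/k}\otimes_SC$. Define $c=c_p$ by \eqref{cp}, and let $\Phi$ be the fibre of $|P_\bullet|\to|S_\bullet|$. Then $\pi_i(\Phi)_{(p)}=0$ for $i<c+2p-3$. If $c<\infty$, then
\[
\pi_{c+2p-3}(\Phi)_{(p)}\cong\rH_c(\varphi_p^*\LL).
\]
\end{proposition}

\begin{proof}
Base change to $k_{(p)}$ localizes $\Phi$ and does not change $\varphi_p^*\LL$. So we may assume that $k$ is a $\Z_{(p)}$-algebra. Put
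\[
\Psi:=L_{|S_\bullet|/|P_\bullet|}\otimes_{|S_\bullet|}C .
\]
The fibre $\Phi=|\tau_{\geq1}P_\bullet|$ is $1$-connective, so the cofibre $\Phi[1]$ is $2$-connective. By Lemma~\ref{Lhur}, either $\Phi[1]$ and $\Psi$ both vanish, or their lowest nonzero homotopy groups lie in the same degree and are isomorphic. It therefore suffices to compute the lowest homotopy group of $\Psi$.

The $C$-algebras $P_q\otimes_kC$ and $S_q\otimes_kC$ are compatibly augmented. Cotangent complexes commute with base change, and $T$ preserves colimits. Hence $\Psi=|\Psi_\bullet|$, where
\[
\Psi_q:=\cofib\big(T(P_q\otimes_kC)\to T(S_q\otimes_kC)\big).
\]
Since $P_q$ is free, $T(P_q\otimes_kC)=W_q\otimes C$ is discrete. It maps isomorphically to $\pi_0T(S_q\otimes_kC)=\LL_q$. Moreover, $\LL_q$ is the module $\mathfrak a/\mathfrak a^2$ of the augmented polynomial algebra $S_q\otimes_kC$. By Lemma~\ref{Lbim}$(a)$, we have isomorphisms of simplicial modules
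\[
\pi_0\Psi_\bullet=0,\qquad\pi_t\Psi_\bullet\cong N_t\otimes_C\LL\quad(t\ge1).
\]
Thus there is a first quadrant spectral sequence
\[
E^2_{s,t}=\rH_s(N_t\otimes_C\LL)\ \Longrightarrow\ \pi_{s+t}\Psi,\qquad t\geq1 .
\]

By Lemma~\ref{Lbim}$(b)$, the right action of $C$ on $N_{t,r}$ is the restriction along $\varphi_p$ of an action of $C/p$, in which $\mu\in C/p$ acts by $\mu^{p^{r-1}}$. Consequently,
\[
N_t\otimes_C\LL\cong\bigoplus_{r\ge1}N_{t,r}\otimes_{C/p}\varphi_p^*\LL .
\]
Now $\varphi_p^*\LL$ is a nonnegatively graded complex of free $C/p$-modules which is exact below degree $c$. It is therefore split exact in that range, and $E^2_{s,t}=0$ for $s<c$. By Lemma~\ref{Lbim}$(c)$, we also have $E^2_{s,t}=0$ for $t<2p-2$, and $E^2_{s,2p-2}=\rH_s(\varphi_p^*\LL)$. So $\Psi$ is $(c+2p-2)$-connective, and $\pi_{c+2p-2}\Psi\cong\rH_c(\varphi_p^*\LL)$ if $c<\infty$.
\end{proof}

\section{Main results}\label{S4}

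\subsection{Hyperoctahedral homology vs representation homology}

\begin{theorem}\label{Tmain}
Let $p$ be a prime, $c=c_p$ and $d=c+2p-3$.

$(a)$ The map $(\Tr_i)_{(p)}$ is an isomorphism for $i<d$. If $c<\infty$, there is an exact sequence with nonzero middle term
\begin{multline*}
\HO_{d+1}(A,E)_{(p)}\xrightarrow{\Tr}\HR_{d+1}(A,E)_{(p)}\to \rH_c(\varphi_p^*\LL)\\
\to\HO_d(A,E)_{(p)}\xrightarrow{\Tr}\HR_d(A,E)_{(p)}\to0 .
\end{multline*}

$(b)$ The map \eqref{tr} is an isomorphism of graded commutative algebras if and only if $\varphi_p^*\LL$ is acyclic for every prime $p$.
\end{theorem}

\begin{proof}
By Section~\ref{Strace}, Proposition~\ref{Pkey} applies to the map \eqref{real}. Part $(a)$ is the long exact sequence of its fibre $\Phi$. The map \eqref{tr} is bijective if and only if $\Phi_{(p)}=0$ for all $p$, and by Proposition~\ref{Pkey} this means that $c_p=\infty$ for all $p$.
\end{proof}

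To interpret the criterion geometrically, we recall the algebraic counterpart of Lemma~\ref{Lhur} (see \cite[\S25.3.6]{SAG}). Applied to $S\to C$, it says:
\begin{itemize}
\item[(Q)] The natural map $\LL\to L^{\rm alg}_{C/k}$ is bijective on $\rH_0$ and surjective on $\rH_1$. It is a quasi-isomorphism if and only if $\pi_iS=0$ for all $i>0$.
\end{itemize}

\begin{corollary}
Suppose that $A$ has a semi-free resolution with finitely many generators in each degree. Then $c_p$ is the least $i$ such that $\rH_i(\LL\otimes_CK)\ne0$ for some homomorphism from $C$ to a field $K$ of characteristic $p$. If $k$ is an $\F_p$-algebra, then \eqref{tr} is an isomorphism if and only if $C$ is \'etale over $k$ and $\HR_i(A,E)=0$ for $i>0$.
\end{corollary}

\begin{proof}
The lowest homology of a nonnegatively graded complex of finite free modules is finitely generated, so its degree is detected on residue fields. For $C/p\to K$, the complex $\varphi_p^*\LL\otimes_{C/p}K$ is the base change of $\LL\otimes_CK$ along the Frobenius of $K$, which is faithfully flat. This proves the first claim.

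For an $\F_p$-algebra $k$, it follows that \eqref{tr} is an isomorphism exactly when $\LL$ is acyclic. The algebra $C$ is finitely presented, so it is \'etale exactly when $\rH_0$ and $\rH_1$ of $L^{\rm alg}_{C/k}$ vanish, and then $L^{\rm alg}_{C/k}=0$. The second claim now follows from (Q).
\end{proof}

\subsection{The kernel of the trace map}

\begin{theorem}\label{Tker}
Let $K$ be a field of odd characteristic $p$ over $k$, and let $\eps^2=0$. Suppose that there is an involutive homomorphism $\rho:\pi_0A\to E\otimes K[\eps]$ whose image is not contained in $E\otimes K$. Then the kernel of $\Tr_j$ contains an element of order $p$ for every $j=2i(p-1)-1$, $i\ge1$.
\end{theorem}

We first treat the algebra $K[\eps]$ over $K$, with the trivial involution. Its bar construction is graded by the number of factors $\eps$, which we call the weight. The inclusion $\Sigma_p\subset H_p$ and the invariant element $\eps^{\otimes p}$ define a map
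\[
\iota:\rH_j(\Sigma_p;K)\to\HO_j(K[\eps]).
\]

\begin{lemma}\label{Ldual}
The map $\iota$ is injective for $j\ge p-1$.
\end{lemma}

\begin{proof}
Let $W$ have basis $y_1,y_2,\ldots$, with $y_w$ of weight $w$ and homological degree $w-1$. The cobar resolution of $K[\eps]$ is the tensor algebra $U$ of $W$, with
\[
dy_w=\sum_{0<a<w}(-1)^{a-1}y_ay_{w-a},\qquad y_1\mapsto\eps .
\]
The signs $\eta_w=-(-1)^{w(w+1)/2}$ satisfy $\eta_1=1$ and $\eta_{a+b}=(-1)^{ab+1}\eta_a\eta_b$. The latter identity says that the graded involution $\sigma(y_w)=\eta_wy_w$ commutes with $d$. So $B(U)$, defined with Koszul signs, is a complex of $\Delta H_+$-modules. It resolves $B(K[\eps])$ by the K\"unneth theorem.

Counting tuples of words, as in Lemma~\ref{Lfree}, gives $B(U)=\bigoplus_mh^m\otimes_{H_m}W^{\otimes m}$ as a graded module. Hence the weight $p$ part of $B(K[\eps])$ has a resolution
\[
0\to M_{p-1}\to\cdots\to M_1\to M_0,\qquad M_{p-m}=h^m\otimes_{H_m}(W^{\otimes m})_{{\rm weight}\ p}\,.
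\]
For $m<p$ the order $2^mm!$ of $H_m$ is invertible in $K$, so $M_{p-m}$ is projective. Thus the image of $M_1\to M_0$ has projective dimension at most $p-2$. It follows that $\Tor_j^{\Delta H_+}(K,M_0)\to\HO_j(K[\eps])$ is injective for $j\geq p-1$.

Finally, $M_0=h^p\otimes_{H_p}K\,y_1^{\otimes p}$. Since $H_p$ acts freely on each $\Delta H_+(p,r)$, we have $\Tor_j^{\Delta H_+}(K,M_0)=\rH_j(H_p;K)$. As $p$ is odd, the inclusion $\Sigma_p\subset H_p$ identifies this group with $\rH_j(\Sigma_p;K)$. The resulting injection is $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tker}]
Choose $a\in R_0$ and $\xi\in E^\vee$ such that $(\xi\otimes\id)\rho(a)=\alpha+\beta\eps$ with $\beta\ne0$. We compute Tor by two-sided bar complexes. Since $\xi^{\otimes p}$ and $a^{\otimes p}$ are $\Sigma_p$-invariant, the formula
\[
[g_j|\cdots|g_1]\mapsto\xi^{\otimes p}\otimes[g_j|\cdots|g_1]\otimes a^{\otimes p}
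\]
defines a map $\rH_j(\Sigma_p;\Z)\to\HO_j(R_0,E)=\pi_jP_0$. By (S3), there is a class $z\in\rH_j(\Sigma_p;\Z)$ of order $p$ with nonzero image in $\rH_j(\Sigma_p;K)$. Let $\theta\in\HO_j(A,E)$ be the image of $z$. Then $p\theta=0$. Also $\Tr_j(\theta)=0$, because the restriction of \eqref{real} to $P_0$ factors through the discrete ring $S_0$.

To see that $\theta\ne0$, define a map from the bar complex of $\HO_\bullet(A,E)$ to that of $\HO_\bullet(K[\eps])$ by
\[
\omega\otimes[f_j|\cdots|f_1]\otimes b\ \mapsto\ [f_j|\cdots|f_1]\otimes\big\langle(f_j\cdots f_1)^*\omega,\ \rho^{\otimes m}(b)\big\rangle .
\]
Here $m$ is the source of $f_1$, the element $\rho^{\otimes m}(b)$ lies in $E^{\otimes m}\otimes K[\eps]^{\otimes_Km}$, and the pairing contracts the first factor. The formula commutes with the faces because $\rho$ is an involutive homomorphism. The weight $p$ component of the image of $\theta$ is $\beta^p\iota(z)$. It is nonzero by Lemma~\ref{Ldual}, since $j\geq2p-3\geq p-1$.
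\end{proof}

\begin{example}
Let $E=M_n(k)$ with the transpose. Suppose that $A$ has an involutive representation over $K$ whose image fails to commute with some skew-symmetric matrix $X$. Conjugating it by the orthogonal matrix $1+\eps X$ gives a homomorphism as in Theorem~\ref{Tker}.
\end{example}

\subsection{Smooth representation schemes}\label{Ssmooth}
Let $k$ be an $\F_p$-algebra. The homotopy groups of an $E_\infty$-algebra over $k$ carry natural Dyer--Lashof operations. They are additive and satisfy the Cartan formula, and $Q^0u=u^p$ for $u$ of degree $0$ (see \cite[Ch.~III, \S1]{BMMS}).

In the notation of \cite[Part I, \S2]{CLM}, let $\cI$ be the set of nonempty admissible sequences $I$ with $e(I)+b(I)>0$; for $p=2$ the condition is $e(I)>0$. By \cite[Part I, Theorem 4.1]{CLM} and base change from $\F_p$, if $W$ is a free module with basis $X$, then $\pi_\bullet\PP(W)$ is the free graded commutative $\Sym(W)$-algebra on the classes $Q^Ix$, with $I\in\cI$ and $x\in X$.

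\begin{theorem}\label{Tsmooth}
Let $k$ be an $\F_p$-algebra. Suppose that $C$ is smooth over $k$ and $\HR_i(A,E)=0$ for $i>0$. Filter $\HO_\bullet(A,E)$ by the powers of its ideal of elements of positive degree. Then there is a natural isomorphism of graded algebras
\[
\mathrm{gr}\,\HO_\bullet(A,E)\,\cong\,\Lambda_C\Big(\bigoplus_{I\in\cI}(\Fr^{\ell(I)})^*\Omega^1_{C/k}\,[\,|I|\,]\Big).
\]
\end{theorem}

\begin{proof}
For a commutative $k$-algebra $D$ and a projective $D$-module $M$, put
\[
G(D,M):=\Lambda_D\Big(\bigoplus_{I\in\cI}(\Fr^{\ell(I)})^*M\,[\,|I|\,]\Big).
\]
This construction commutes with base change in $D$. Let $\Pi_q$ be the graded algebra $\pi_\bullet P_q$, and let $J_q$ be its ideal of elements of positive degree.

Let $u,v\in S_q$ and $I\in\cI$, and expand $Q^I(uv)$ by the Cartan formula. A term lies in $J_q^2$ unless one of its two factors is obtained by applying only $Q^0$. Hence
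\[
Q^I(uv)\equiv u^{p^{\ell(I)}}Q^Iv+v^{p^{\ell(I)}}Q^Iu\pmod{J_q^2}.
\]
The operation $Q^I$ is additive. It vanishes on $k$, since $k$ is discrete. So it induces an $S_q$-linear map $(\Fr^{\ell(I)})^*\Omega^1_{S_q/k}\to J_q/J_q^2$ with $1\otimes du\mapsto Q^Iu$. These maps are natural for $E_\infty$-maps over $k$. By the description of $\pi_\bullet\PP(W)$ above, they give an isomorphism of simplicial graded algebras
\[
G(S_\bullet,\Omega^1_{S_\bullet/k})\cong\mathrm{gr}_J\Pi_\bullet .
\]

By hypothesis, $S_\bullet\to C$ is a weak equivalence. The left-hand side is degreewise free over $S_\bullet$, so its map to the base change $G(C,\LL)$ is a weak equivalence \cite[II.6]{Q}. By (Q) and smoothness, $\LL\to\Omega^1_{C/k}$ is a weak equivalence of degreewise projective simplicial modules. It is thus a simplicial homotopy equivalence, and remains so after applying $G(C,\,\mbox{--}\,)$. Hence $\mathrm{gr}_J\Pi_\bullet$ has homotopy only in simplicial degree $0$, where it is $G(C,\Omega^1_{C/k})$.

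The $J$-adic filtration is finite in each internal degree. It follows that each $J_\bullet^r$, $r\geq 0$, has homotopy only in simplicial degree $0$, and that the groups $\pi_0(J^r_\bullet)$ filter $\pi_0(\Pi_\bullet)$ with associated graded $G(C,\Omega^1_{C/k})$. The spectral sequence of $|P_\bullet|$ therefore collapses to $\HO_\bullet(A,E)=\pi_0(\Pi_\bullet)$. This algebra is a quotient of $\Pi_0$, so $\pi_0(J_\bullet^r)$ is the $r$-th power of its ideal of elements of positive degree.
\end{proof}

\begin{remark}\label{Rsym}
Deleting the letters $x_i^s$ replaces $\Delta H_+$ by the augmented symmetric category, $H_m$ by $\Sigma_m$, and $\cF(V)$ by the tensor algebra of $V$. All the proofs above apply unchanged. So Theorems~\ref{Tmain}, \ref{Tker} and \ref{Tsmooth} hold for the map from symmetric homology, with coefficients in $E$, to ordinary representation homology. For $E=k$ and $A=k[t]$, we have $c_p=0$ whenever $p\notin k^\times$. This recovers the criterion $k\supseteq\Q$ of \cite[Proposition 6.11]{BR26}.
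\end{remark}

\section{Hochschild cohomology and group algebras}\label{S5}

\subsection{Computing $c_p$}
Let $N$ be a $C$-module. The universal representation makes $E\otimes N$ a bimodule over each $R_q$. Put
\[
\Der^b(A,E\otimes N):=\rH^b\,\Der_k(R_\bullet,E\otimes N).
\]
The group $\Z/2$ acts on derivations by $\delta\mapsto\sigma\delta\sigma$.

Write $A^e=A\otimes A^{\rm op}$. Derivations of $A$ are corepresented by the bimodule $\Omega_A=\ker(A\otimes A\to A)$. Since $\Omega_R$ is degreewise free and $R^e\to A^e$ is a weak equivalence, so is $A^e\otimes_{R^e}\Omega_R\to\Omega_A$. This has two consequences.
\begin{itemize}
\item[(D1)] If $A$ is an ordinary algebra, then $\Der^0(A,M)=\Der_k(A,M)$, and $\Der^b(A,M)=\mathrm{Ext}^{b+1}_{A^e}(A,M)$ for $b\geq1$.
\item[(D2)] If each $\Omega_{A_q}$ is a free bimodule, then $\Der^b(A,M)=\rH^b\Der_k(A_\bullet,M)$, compatibly with the action of $\Z/2$.
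\end{itemize}

\begin{proposition}\label{Phoch}
For every $C$-module $N$, there is a spectral sequence
\[
\rH^a\big(\Z/2;\Der^b(A,E\otimes N)\big)\ \Longrightarrow\ \rH^{a+b}\Hom_C(\LL,N).
\]
The number $c_p$ is the least degree in which the abutment is nonzero for some $N$ obtained from a $C/p$-module by restriction along $\varphi_p$.
\end{proposition}

\begin{proof}
As in the computation of the tangent complex in \cite{BRW}, apply the adjunction defining $(\,\mbox{--}\,)_E$ to the square-zero extension $C\oplus N$. This gives $\Hom_C(\LL_q,N)=\Der_k(R_q,E\otimes N)^{\Z/2}$. The $\Z/2$-module
\[
\Der_k(R_q,E\otimes N)=\Hom_k(V_q\oplus\sigma V_q,E\otimes N)
\]
is coinduced, so it has no higher cohomology. Thus $\Hom_C(\LL,N)$ computes the hypercohomology of $\Z/2$ with coefficients in $\Der_k(R_\bullet,E\otimes N)$, which gives the spectral sequence.

If $N$ is the restriction of a $C/p$-module $N'$, then $\Hom_C(\LL,N)=\Hom_{C/p}(\varphi_p^*\LL,N')$. The cohomology of this complex vanishes below degree $c_p$. In degree $c_p$ it is $\Hom_{C/p}(\rH_{c_p}(\varphi_p^*\LL),N')$, which is nonzero for $N'=\rH_{c_p}(\varphi_p^*\LL)$.
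\end{proof}

\begin{example}\label{Eqf}
Let $k$ be a field of odd characteristic. Let $A$ be a finitely generated involutive algebra that is formally smooth, meaning that $\Omega_A$ is projective. By (D1) and Proposition~\ref{Phoch}, $\Hom_C(\LL,N)$ has cohomology only in degree $0$, for all $N$. So $\LL$ is equivalent to a projective module in degree $0$. By (Q), $\Omega^1_{C/k}$ is projective and $\rH_1(L^{\rm alg}_{C/k})=0$. Hence the finitely generated algebra $C$ is smooth, and (Q) gives $\HR_i(A,E)=0$ for $i>0$.

Thus Theorem~\ref{Tsmooth} applies. For instance, let $A$ be the group algebra of a free group of rank $r$, and let $E=M_n(k)$ carry the transpose or the symplectic involution. The theorem then computes $\mathrm{gr}\,\HO_\bullet(A,E)$ with $C=\mathcal O({\rm O}_n^{\,r})$ or $C=\mathcal O({\rm Sp}_n^{\,r})$.
\end{example}

\subsection{Group algebras}
Let $\Gamma$ be a simplicial group, $A=k[\Gamma]$ with $\sigma(g)=g^{-1}$, and $E=k$. Then $C=k[\rH_1(B\Gamma;\Z/2)]$, and the universal representation is a character $\chi:\pi_0\Gamma\to C^\times$ with $\chi^2=1$. Put
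\[
b(\Gamma):=\inf\{i\geq1:\ \rH_i(B\Gamma;\F_2)\ne0\}.
\]

\begin{proposition}\label{Pgr}
For every $C$-module $N$, we have $\Der^i(k[\Gamma],N)\cong\rH^{i+1}(B\Gamma;N)$, with constant coefficients, and the generator of $\Z/2$ acts by $-1$. Consequently $c_p=\infty$ for odd $p$, and $c_2=b(\Gamma)-1$ if $2\notin k^\times$.
\end{proposition}

\begin{proof}
By homotopy invariance we may assume that $\Gamma$ is the Kan loop group of a reduced simplicial model of $B\Gamma$. Each $\Gamma_q$ is then free, so (D2) applies. Sending a derivation $\delta$ to $g\mapsto\chi(g)^{-1}\delta(g)$ identifies $\Der_k(k[\Gamma_q],N)$ with the group of homomorphisms $\Gamma_q\to N$. The abelianization of $\Gamma$ is the reduced chain complex of $B\Gamma$, shifted down by one, which gives the isomorphism. The action is as stated because
\[
\delta(g^{-1})=-\chi(g)^{-2}\delta(g)=-\delta(g).
\]

Now let $N$ be killed by $p$. If $p$ is odd, all terms of the spectral sequence of Proposition~\ref{Phoch} vanish. If $p=2$ and $N\ne0$, the action is trivial, and the first nonzero term is $\rH^{b(\Gamma)}(B\Gamma;N)$, in bidegree $(0,b(\Gamma)-1)$. Finally, $C/2\neq0$ if $2\notin k^\times$.
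\end{proof}

\begin{corollary}\label{Cgr}
Let $k$ be a commutative ring and $\Gamma$ a simplicial group. The map $\HO_\bullet(k[\Gamma])\to\HR_\bullet(k[\Gamma],k)$ is an isomorphism if and only if $2\in k^\times$ or $B\Gamma$ is $\F_2$-acyclic. In that case $\HO_\bullet(k[\Gamma])\cong k[\rH_1(B\Gamma;\Z/2)]$, concentrated in degree $0$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{Tmain}$(b)$ and Proposition~\ref{Pgr}. Under either condition, $2$ acts invertibly on $\rH^{i+1}(B\Gamma;N)$ for all $i\geq0$ and all $C$-modules $N$. In the second case this is because the reduced integral homology of $B\Gamma$ is uniquely $2$-divisible. Since the generator of $\Z/2$ acts by $-1$, Proposition~\ref{Phoch} shows that $\LL$ is acyclic.

The algebra $C$ is a filtered colimit of \'etale $k$-algebras in the first case, and equals $k$ in the second. So $L^{\rm alg}_{C/k}=0$, and (Q) gives $\HR_\bullet(k[\Gamma],k)=C$.
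\end{proof}

\begin{example}
If $\Gamma$ is a finite group of odd order, then $\HO_\bullet(k[\Gamma])=k$ for every ring $k$, even when the characteristic divides $|\Gamma|$. In degree $0$ this can be checked directly: for instance,
\[
\HO_0(\Z[\Z/3])=\Z[x]/(x^3-1,\ x-x^{2})=\Z .
\]
Descriptions of $\HO_\bullet(k[\Gamma])$ by infinite loop spaces are stated in \cite{G21,AMP}. We have not used them. A reader comparing them with Corollary~\ref{Cgr} should note that the displayed group already differs from $\rH_0$ of a Borel construction $(\Omega\Omega^\infty\Sigma^\infty B\Z/3)_{h\Z/2}$, which has rank at least $2$.
\end{example}

\end{document}
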